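\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short count of the Morse functions on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicolaescu's theorem that the exponential generating
function of the geometric classes of Morse functions on $S^2$ is the inverse
of an elliptic integral. These classes correspond to labelled trees. We mark a
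leaf of such a tree and move it past the next label. This one move shows that
two generating series solve Hamilton's equations for a cubic Hamiltonian, and
conservation of energy then gives the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{The main problem}

Let $X$ be a closed, connected, oriented smooth manifold. By a \emph{Morse
function} on $X$ we always mean an excellent one: its critical points are
nondegenerate and have pairwise distinct values. Morse functions $f$ and $g$
belong to the same \emph{geometric class} if
\[
g=\ell\circ f\circ r
\]
for some orientation preserving diffeomorphisms $r$ of $X$ and $\ell$ of
$\bR$. The problem is to count the geometric classes with a given number of
critical points.

The circle suggests how to proceed. Its geometric classes correspond to
alternating permutations of odd length, Arnold's snakes \cite{Ar}. Their
exponential generating function is $\tan t$, the inverse of
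$\int_0^s d\tau/(1+\tau^2)$. A quick way to count snakes is to record the
value at one end, and to exchange it with the next value. The result is again
a snake unless the two values sit side by side. This gives the
Seidel--Entringer--Arnold triangle \cite{En,MSY}. We will see that the same
exchange solves the problem on the sphere.

\section{The main result}

Let $\xi_n$ be the number of geometric classes of Morse functions on $S^2$
with $2n+2$ critical points, and put
\begin{equation}\label{eq:def}
\xi(t)=\sum_{n\ge0}\xi_n\frac{t^{2n+1}}{(2n+1)!},\qquad
\theta(s)=\int_0^s\frac{d\tau}{\sqrt{\frac{\tau^4}{4}-\tau^2+2s\tau+1}}.
\end{equation}
Nicolaescu \cite{N} proved that $\xi$ and $\theta$ are compositional inverses.
This is Theorem \ref{th:main} below.

His proof sorts certain labelled trees by the level of their lowest trivalent
vertex. This gives a two-parameter recurrence, which several changes of
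variables turn into a singular quasilinear p.d.e. A blowup removes the
singularity, and the method of characteristics then leads to a Hamiltonian
system, which he integrates \cite[\S\S7--8]{N}. We know of no other earlier
proof. In particular, this is the derivation recalled by Dhakal, Epstein,
Lundberg and Mireles-James \cite{DELM}, who have recently used the theorem to
find the asymptotics of $\xi_n$.

Our contribution is to read the Hamiltonian system directly from the trees, so
that everything between the trees and the final integration can be dropped.

In Section \ref{s:trees} we pass from functions to trees. This step is
classical and is shared with \cite{N}; we prove it to keep the paper
self-contained. The count itself consists of Lemma \ref{lem:move} in
Section \ref{s:move} and a few lines of algebra with formal power series in
Section \ref{s:gen}. We assume only basic Morse theory and the classification
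of surfaces, and we use no result of \cite{N}.

\section{The tree of a Morse function on the $2$-sphere}\label{s:trees}

\begin{definition}
A \emph{Morse tree} is a finite tree whose vertices are real numbers, such
that each vertex is either a \emph{leaf}, of degree one, or a \emph{node}, of
degree three and with both a larger and a smaller neighbor.
\end{definition}

Let $f$ be a Morse function on a closed, connected, oriented surface $X$, and
let $\ve>0$ be small. The \emph{block} of a critical value $c$ is the
component of $\{|f-c|\le\ve\}$ containing the critical point. At an extremum
the block is a disk. At a saddle its top is obtained from its bottom by an
oriented surgery, which splits one circle into two or merges two circles into
one. The blocks are joined by cylinders on which $f$ is the height.

The space of components of the level sets of $f$ is therefore a connected
graph $\Gamma_f$, the \emph{Reeb graph}, with a vertex for each block and an
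edge for each cylinder. We name the vertices by the critical values. Extrema
give leaves and saddles give nodes, so
\begin{equation}\label{eq:euler}
\#\text{vertices}-\#\text{edges}=\sum_c\Bigl(1-\frac{\deg c}{2}\Bigr)
=\frac{\#\text{extrema}-\#\text{saddles}}{2}=\frac{\chi(X)}{2}.
\end{equation}
Thus $\Gamma_f$ is a Morse tree exactly when $X$ is a sphere.

Every geometric class on $S^2$ with $2n+2$ critical points contains a
\emph{normalized} function, one whose critical values are $1,\dots,2n+2$. If
$f$ and $g=\ell\circ f\circ r$ are both normalized, then $\ell$ fixes these
values and $r$ matches the components of the level sets, so
$\Gamma_f=\Gamma_g$.

\begin{proposition}\label{prop:reeb}
The map $f\mapsto\Gamma_f$, for normalized $f$, induces a bijection from the
geometric classes on $S^2$ with $2n+2$ critical points to the Morse trees with
vertex set $\{1,\dots,2n+2\}$.
\end{proposition}

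\begin{proof}
All four kinds of block occur for the height function on an upright torus.
Given a Morse tree, place a block of the right kind at the height of each
vertex, and join the blocks by cylinders as the edges prescribe, respecting
heights and orientations. By \eqref{eq:euler} the resulting surface is a
sphere. This proves surjectivity.

Now let $\Gamma_f=\Gamma_g$. We construct an orientation preserving
diffeomorphism carrying $f$ to $g$. For both functions, orient the regular
level curves as boundaries of sublevel sets. Choose positively oriented Morse
charts, in which the function is $c\pm(u^2+v^2)$ or $c+u^2-v^2$, and a metric
which is Euclidean in these charts. Take $\ve$ small relative to the charts.

\emph{Blocks.} At an extremum the charts identify the two blocks. At a saddle
they identify the regions $Q=\{|u^2-v^2|\le\ve,\ |uv|\le\ve\}$. Since $uv$ is
constant along the gradient flow, $Q$ is a union of gradient lines of the
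block. All gradient lines of the block outside $Z=Q\cap\{uv=0\}$ run from
bottom to top. Either the bottom or the top, the same for $f$ and $g$, is a
single circle, and $Q$ meets it in two disjoint arcs. The identification of
these arcs preserves orientation, and two arcs have only one cyclic order, so
it extends to an orientation preserving diffeomorphism of the circles. Extend
this along gradient lines to the complement of $Z$, preserving heights. The
result agrees with the chart identification on $Q\setminus Z$, so together
they identify the blocks.

\emph{Cylinders.} Over an open edge from $c$ to $c'>c$, each sphere is a
cylinder $(\bR/\bZ)\times(c,c')$ with positively oriented level circles and
height $z$. Near each end, the map just constructed has the form
$(\alpha,z)\mapsto(\phi_z(\alpha),z)$. Lift $\phi_z$ to a smooth family of
maps $\bR\to\bR$, so that
\[
\phi_z'>0,\qquad \phi_z(\alpha+1)=\phi_z(\alpha)+1.
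\]
These conditions are convex. Hence a partition of unity in $z$ joins the two
families, through the identity map, without changing them close to the ends.
Doing this for every edge completes the diffeomorphism.
\end{proof}

\begin{remark}
The graph goes back to Reeb \cite{Re}. For the classification of functions on
surfaces by such graphs see Kulinich \cite{Ku} and Sharko \cite{Sh}. The
argument by blocks and cylinders is the standard one, and is outlined for
instance in \cite[\S1.4]{DELM}. The name ``Morse tree'' comes from \cite{N}.
\end{remark}

\section{A recurrence for rooted Morse trees}\label{s:move}

A \emph{branch} is a Morse tree in which $0$ is a leaf, called the
\emph{root}. It is a branch \emph{on} $S$ if $S$ is the set of its other
vertices. A branch is \emph{rising} if the neighbor of the root is positive,
and \emph{falling} otherwise. If $S$ has $i$ negative and $j$ positive
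elements, let $a_{i,j}$ and $b_{i,j}$ be the numbers of rising and of falling
branches on $S$. Set
\[
A=\sum_{i,j\ge0}a_{i,j}\frac{x^iy^j}{i!\,j!},\qquad
B=\sum_{i,j\ge0}b_{i,j}\frac{x^iy^j}{i!\,j!},\qquad D=\pa_y-\pa_x .
\]
Changing the signs of all vertices shows that $B(x,y)=A(y,x)$. Moreover,
\begin{equation}\label{eq:bd}
A(x,0)=0,\qquad B(0,y)=0,\qquad A(0,y)=\xi(y).
\end{equation}
The first two equalities hold because a rising branch has a positive vertex
and a falling branch has a negative one. The third follows from Proposition
\ref{prop:reeb}: the smallest vertex of a Morse tree is always a leaf, and the
number of vertices is even because all degrees are odd.

\begin{lemma}\label{lem:move}
In $\bQ[[x,y]]$ we have
\begin{equation}\label{eq:ham}
DA=1+AB+\tfrac12A^2,\qquad -DB=1+AB+\tfrac12B^2 .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $x^iy^j/(i!\,j!)$ in $DA$ is $a_{i,j+1}-a_{i+1,j}$. Fix a
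set $S$ of $i$ negative and $j$ positive integers.

In a rising branch on $S\cup\{-\frac12\}$, the vertex $-\frac12$ is not
adjacent to the root. Renaming it $\frac12$ therefore preserves the order of
the two ends of every edge. This is a bijection onto the rising branches on
$S\cup\{\frac12\}$ in which $\frac12$ is not adjacent to the root. Hence
$a_{i,j+1}-a_{i+1,j}$ counts the branches on $S\cup\{\frac12\}$ in which
$\frac12$ \emph{is} adjacent to the root.

If $\frac12$ is a leaf, such a branch is a single edge and $S$ is empty. This
gives the term $1$. If $\frac12$ is a node, contract the edge between $0$ and
$\frac12$ to the vertex $0$. We get an unordered pair of branches on
complementary nonempty subsets of $S$. Conversely, such a pair comes from a
unique tree, and this is a Morse tree precisely when $\frac12$ has a larger
neighbor, that is, when at least one of the two branches is rising. By the
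product rule for exponential generating functions, the pairs with one rising
branch give $AB$, and those with two give $\frac12A^2$.

This proves the first equation. Exchanging $x$ and $y$ gives the second.
\end{proof}

\begin{ex}
Arrange the $a_{i,j}$ in rows according to $m=i+j$. Each row begins with $0$,
and the lemma expresses its successive differences through the earlier rows.
The rows with $m$ even vanish, and the first odd rows are as follows.
\[
\begin{array}{c|l|l}
m&\text{differences}&a_{m,0},\ a_{m-1,1},\ \dots,\ a_{0,m}\\ \hline
1&1&0,\mathbf{1}\\
3&0,1,1&0,0,1,\mathbf{2}\\
5&0,2,4,5,8&0,0,2,6,11,\mathbf{19}\\
7&0,19,38,55,68,94,154&0,0,19,57,112,180,274,\mathbf{428}
\end{array}
\]
The last entries are the values $\xi_0,\dots,\xi_3$ found in \cite{N}.
\end{ex}

\begin{remark}
This table is an analogue for $S^2$ of the Seidel--Entringer--Arnold triangle.
The use of $\pa_y-\pa_x$ to encode such triangles is known; see \cite{SSV}.
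Cutting at the root to obtain a differential equation is also familiar, from
the enumeration of increasing trees \cite{BFS}.
\end{remark}

\section{The generating function}\label{s:gen}

Define the \emph{energy}
\[
E=A+B+\tfrac12A^2B+\tfrac12AB^2 .
\]
It is conserved, since \eqref{eq:ham} gives
\[
DE=\bigl(1+AB+\tfrac12B^2\bigr)DA+\bigl(1+AB+\tfrac12A^2\bigr)DB=0 .
\]
Put $P(\tau,s)=\frac14\tau^4-\tau^2+2s\tau+1$. Squaring the first equation in
\eqref{eq:ham}, we find
\[
(DA)^2=\tfrac14A^4-A^2+\bigl(2A^2+2AB+A^3B+A^2B^2\bigr)+1=P(A,E).
\]
The constant term of $DA$ is $1$, so $DA=P(A,E)^{1/2}$, where powers of $P$
are defined by the binomial series. Let
\[
\Theta(w,s)=\int_0^wP(\tau,s)^{-1/2}\,d\tau\in\bQ[[w,s]],
\]
so that $\theta(s)=\Theta(s,s)$. As $A$ and $E$ have no constant terms, we may
form the series $F=\Theta(A,E)-y$. By the chain rule and $DE=0$,
\[
DF=P(A,E)^{-1/2}\,DA-1=0 .
\]
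Also $F(x,0)=0$, because $A(x,0)=0$. For the coefficients $F_{i,j}$ of
$x^iy^j/(i!\,j!)$ these two facts say that $F_{i,j+1}=F_{i+1,j}$ and
$F_{i,0}=0$. Hence $F=0$, that is,
\[
\Theta(A,E)=y .
\]
Now set $x=0$. By \eqref{eq:bd}, both $A$ and $E$ become $\xi(y)$, and we
obtain $\theta(\xi(y))=y$. Since $\theta(s)=s+\cdots$ is invertible under
composition, $\xi$ is its two-sided inverse. This completes the proof of the
main result.

\begin{theorem}[Nicolaescu]\label{th:main}
Let $\xi_n$ count the geometric classes of Morse functions on $S^2$ with
$2n+2$ critical points. Then the series
$\xi(t)=\sum_{n\ge0}\xi_n\,t^{2n+1}/(2n+1)!$ satisfies $\xi(\theta(s))=s$,
where
\[
\theta(s)=\int_0^s\frac{d\tau}{\sqrt{\frac{\tau^4}{4}-\tau^2+2s\tau+1}} .
\]
\end{theorem}

The function $\theta$ is analytic near $0$ and $\theta'(0)=1$. Consequently
$\xi$ converges near $0$, and the identity also holds there as an identity of
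functions.

\begin{remark}
The equations \eqref{eq:ham} are Hamilton's equations $DA=\pa E/\pa B$,
$DB=-\pa E/\pa A$. The same system appears in \cite[\S8]{N} as the
characteristic system of the p.d.e. The first integral and the quadrature are
Nicolaescu's, and this section is a formal version of that last step of his
proof.

Lemma \ref{lem:move} explains where the Hamiltonian comes from. Assign the
monomial $A^pB^q/(p!\,q!)$ to a vertex with $p$ larger and $q$ smaller
neighbors. Then the four terms of $E$ are the four kinds of critical point:
the minimum, the maximum, the splitting saddle and the merging saddle.
\end{remark}

\end{document}
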